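\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{Sections of $\ell_q$-Sums of Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubin asked whether the unit ball of
$\ell_2^{n-l}\oplus_q\ell_2^{l}$, $q>2$, is a
$\lambda$-intersection body when $\max(l,n-l)-2<\lambda<n-3$. We
show that it is, and we solve the problem for any number of
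summands. If the smallest summand has dimension $d$, the unit ball is
a $\lambda$-intersection body exactly when $\lambda\ge n-d-2$. The
same threshold governs membership in the smaller classes of Zhang.
Consequently, the generalized Busemann--Petty implication holds for
this ball against all symmetric star-bodies exactly when the sections
have dimension at most $d+2$. The proof rests on a property of random
vectors which passes to products and implies membership in both
classes. We also characterize the Cartesian products of two arbitrary
star-bodies which are $\lambda$-intersection bodies at the critical
exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ and $S^{n-1}$ be the Euclidean unit ball and sphere of
$\R^n$, and let $G(n,m)$ be the Grassmannian of $m$-dimensional
subspaces. We write $\sigma$ for the uniform probability measure on a
sphere, and $\Vol$ for volume in the appropriate dimension. A
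\emph{star-body} $K$ is always centrally symmetric, with a continuous
positive radial function $\rho_K$ and gauge $\norm{\cdot}_K$. For
$f\in C(S^{n-1})$ and $E\in G(n,m)$, let $R_mf(E)$ be the mean of $f$
on $S^{n-1}\cap E$.

Two families of classes extend Lutwak's intersection bodies
\cite{Lutwak}. For real $0<\lambda<n$, a star-body $K$ is a
\emph{$\lambda$-intersection body}, $K\in\I_\lambda^n$, if
$\norm{\cdot}_K^{-\lambda}$ is a positive-definite distribution
(Koldobsky \cite{K-GAFA}, Rubin \cite{Rubin-Cosine}). For an integer
$1\le k\le n-1$, it belongs to \emph{Zhang's class} $\BP_k^n$ if there
is a finite non-negative Borel measure $\mu$ on $G(n,n-k)$ with
\begin{equation}\label{eq:BP}
\int_{S^{n-1}} f\,\rho_K^k\,d\sigma=\int_{G(n,n-k)}R_{n-k}f\,d\mu
\qquad\forall f\in C(S^{n-1}).
\end{equation}
Koldobsky \cite{K-GAFA} proved that
\begin{equation}\label{eq:inclusion}
\BP_k^n\subset\I_k^n ,
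\end{equation}
and E.~Milman \cite{Milman} showed that the inclusion is strict for
$2\le k\le n-2$.

Zhang \cite{Zhang} introduced his classes to study the generalized
Busemann--Petty problem, which concerns the implication
\begin{equation}\label{eq:GBP}
\Vol(K\cap E)\le\Vol(L\cap E)\ \ \forall E\in G(n,m)
\quad\Longrightarrow\quad \Vol(K)\le\Vol(L).
\end{equation}
It fails for some symmetric convex bodies whenever $4\le m\le n-1$
(\cite{Bourgain-Zhang}, \cite{K-GAFA}). Lin, Liu and Xiong \cite{LLX}
recently proved that it holds for all of them when $m=2,3$, by showing
that they all belong to $\BP_{n-3}^n$. It was known earlier that they
belong to $\I_\lambda^n$ for $\lambda\ge n-3$ (see \cite{K-Book}).
Thus convexity accounts for the range $m\le3$, $\lambda\ge n-3$, and
beyond that range the answer depends on the body.

The standard test bodies are $\ell_q$-sums. For star-bodies
$K_i\subset\R^{n_i}$ and $0<q\le\infty$, let
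$K_1\oplus_q\cdots\oplus_qK_r$ be the body with gauge
$(\sum_i\norm{x_i}_{K_i}^q)^{1/q}$. When $q=\infty$ this is the
Cartesian product. Sums of Euclidean balls with $q\le2$ belong to all
of the classes above (see Remark \ref{rem:small-q}), so suppose that
$q>2$. Koldobsky showed that the unit ball of $\ell_q^n$ lies in
$\I_\lambda^n$ only for $\lambda\ge n-3$ (see \cite{K-Book}). Rubin
\cite{Rubin-Cosine} studied the \emph{$(q,l)$-balls}
$D_{n-l}\oplus_qD_l$, showed that they are not in $\I_\lambda^n$ for
$\lambda<\max(l,n-l)-2$, and posed the remaining range as an open
problem.

\smallskip
\noindent\textbf{Rubin's Problem. }\emph{Let $q>2$ and $1<l<n-1$. Is
$D_{n-l}\oplus_qD_l$ a $\lambda$-intersection body when
$\max(l,n-l)-2<\lambda<n-3$?}
\smallskip

Our main result answers this affirmatively. It allows any number of
summands, includes the endpoint, and applies to Zhang's classes as
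well.

\smallskip
\noindent\textbf{Sum Theorem. }\emph{Let $r\ge2$, $2<q\le\infty$ and
$B=D_{n_1}\oplus_q\cdots\oplus_qD_{n_r}$. Set $n=\sum_i n_i$ and
$d=\min_i n_i$.
\begin{enumerate}
\item For $0<\lambda<n$, we have $B\in\I_\lambda^n$ iff
$\lambda\ge n-d-2$.
\item For an integer $1\le m\le n-1$, the following are equivalent:
\begin{enumerate}
\item $m\le d+2$.
\item $B\in\BP_{n-m}^n$.
\item The implication (\ref{eq:GBP}) holds for $K=B$ and every
star-body $L$.
\end{enumerate}
\end{enumerate}}
\smallskip

In particular, the classes of Koldobsky and Zhang contain the same
$\ell_q$-sums of Euclidean balls.

The closest earlier results concern blocks of equal size, or two
blocks. The exponent $n-d-2$ appears for complex convex bodies ($d=2$)
in the work of Koldobsky, K\"onig and Zymonopoulou \cite{KKZ}. Their
method was extended to quaternionic and other symmetries with equal
blocks by Rubin \cite{Rubin-Quaternion} and by Dann and Zymonopoulou
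\cite{DZ}. That method gives positivity of a Fourier transform, and
does not produce the measure in (\ref{eq:BP}). The implication
(\ref{eq:GBP}) for bodies invariant under $O(n-l)\times O(l)$ was
studied by Rubin \cite{Rubin-Axial} by means of canonical angles.

Membership in these classes is not inherited by $\ell_q$-sums:
Euclidean balls belong to all of them, and their sums need not. We
therefore use a stronger property of the summands. Call a random
vector $X$ in $\R^n$ \emph{$m$-spherical} if it has the law of
$T\theta$, where $\theta$ is uniform on $S^{m-1}$ and $T:\R^m\to\R^n$
is a random linear map independent of $\theta$. Call $X$ \emph{weakly
$m$-spherical} if each $\scalar{X,\xi}$, $\xi\in\R^n$, is
$m$-spherical as a random vector in $\R$. A star-body is said to have
either property when its uniform distribution does.

\smallskip
\noindent\textbf{Product Theorem. }\emph{Let $0<q\le\infty$, and let
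$K=K_1\oplus_q\cdots\oplus_qK_r\subset\R^n$.
\begin{enumerate}
\item If every $K_i$ is $m$-spherical, then $K\in\BP_k^n$ for all
integers $1\le k\le n-1$ with $k\ge n-m$.
\item If every $K_i$ is weakly $m$-spherical, then $K\in\I_\lambda^n$
for all $0<\lambda<n$ with $\lambda\ge n-m$.
\end{enumerate}}
\smallskip

By the theorem of Archimedes, $D_d$ is $(d+2)$-spherical, and this
gives the positive half of the Sum Theorem. The negative half is
contained in the next statement. Its last part shows that weak
sphericity is precisely the property needed at the critical exponent.

\smallskip
\noindent\textbf{Rigidity Theorem. }\emph{Let $K\subset\R^N$ and
$L\subset\R^d$ be star-bodies, $N\ge3$, $n=N+d$ and $2<q\le\infty$.
\begin{enumerate}
\item $K\oplus_qL\notin\I_\lambda^n$ for $0<\lambda<N-2$.
\item If $K\oplus_qL\in\I_{N-2}^n$, then $L$ is an ellipsoid.
\item $K\times L\in\I_{N-2}^n$ iff $L$ is an ellipsoid and $K$ is
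weakly $(d+2)$-spherical.
\end{enumerate}}
\smallskip

Part (1) is a version of Koldobsky's second derivative test
\cite{K-Test}, and for two balls it is Rubin's result quoted above.
Obstructions of this type for direct sums were also developed by
Kalton and Zymonopoulou \cite{KZ}. We include a proof because the same
computation gives (2).

Section \ref{sec:prelim} collects the standard facts we need. Section
\ref{sec:spherical} shows that sphericity passes to products. Section
\ref{sec:classes} derives membership in the two classes and proves the
Product Theorem. There we also extend the positive answer to Rubin's
Problem to all convex bodies with block rotational symmetry. Section
\ref{sec:critical} contains the proofs of the Rigidity and Sum
Theorems.

\section{Notation and Known Facts}\label{sec:prelim}

\subsection{Positive-definite distributions}

We write $\hat\phi(x)=\int\phi(\xi)e^{-i\scalar{x,\xi}}d\xi$, and
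$|S^{m-1}|$ for the surface area of the sphere, with $|S^0|=2$. A
locally integrable function $F$ of polynomial growth is
\emph{positive-definite} if $\int F\hat\phi\ge0$ for every
non-negative Schwartz function $\phi$. This property is preserved by
invertible linear changes of variable. We use Bochner's theorem in the
following form (see \cite{GV}): a bounded continuous positive-definite
function is the Fourier transform of a finite non-negative measure.

Let
\[
\Omega_m(s)=\int_{S^{m-1}}e^{-is\theta_1}\,d\sigma(\theta).
\]
A real random variable is $m$-spherical iff it has the law of
$R\theta_1$ with $R\ge0$ independent of $\theta$. Its characteristic
function is then $\Ex\,\Omega_m(sR)$.

\subsection{Random vectors attached to a body}

We say that a random vector $X$ \emph{represents} the star-body
$K\subset\R^n$ if it has a density of the form $g(\norm{x}_K)$ with
$g$ bounded. Since $\int_0^\infty t^{n-1}g(t)\,dt$ is finite and
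positive, so is
\[
c_\lambda=\int_0^\infty t^{\lambda-1}g(t)\,dt\qquad(0<\lambda<n).
\]
The density of $sX$ is $s^{-n}g(\norm{x}_K/s)$. Hence, for every
Schwartz function $\psi$,
\begin{equation}\label{eq:mellin}
\int_0^\infty s^{n-\lambda-1}\,\Ex\,\psi(sX)\,ds
=c_\lambda\int_{\R^n}\norm{x}_K^{-\lambda}\psi(x)\,dx .
\end{equation}
The same computation with $\abs{\psi}$ shows that the integrals
converge absolutely.

\subsection{Comparison of volumes}

The following equivalence is due to Lutwak \cite{Lutwak} and Zhang
\cite{Zhang}. We recall the argument in the form that we need.

\begin{lem}\label{lem:comparison}
Let $K\subset\R^n$ be a star-body and $1\le m\le n-1$. Then
(\ref{eq:GBP}) holds for every star-body $L$ iff $K\in\BP_{n-m}^n$.
\end{lem}

\begin{proof}
Put $k=n-m$. The hypothesis of (\ref{eq:GBP}) says that
$R_m(\rho_K^m)\le R_m(\rho_L^m)$. If (\ref{eq:BP}) holds, then
integration against $\mu$ and H\"older's inequality give
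\[
\int\rho_K^n\,d\sigma\le\int\rho_L^m\rho_K^k\,d\sigma
\le\Big(\int\rho_L^n\,d\sigma\Big)^{m/n}
\Big(\int\rho_K^n\,d\sigma\Big)^{k/n},
\]
so $\Vol(K)\le\Vol(L)$.

Now let $K\notin\BP_k^n$. As $\mu$ ranges over the probability
measures on $G(n,m)$, the functionals $f\mapsto\int R_mf\,d\mu$ form a
$w^*$-compact convex set of probability measures on $S^{n-1}$. The
normalization of $\rho_K^k\,d\sigma$ lies outside this set. Separating
the two and subtracting a constant, we find a continuous $f$ with
$R_mf\ge0$ and $\int f\rho_K^k\,d\sigma<0$. We may replace $f$ by its
even part. For small $\varepsilon>0$, define $L$ by
$\rho_L^m=\rho_K^m+\varepsilon f$. Its sections are at least as large
as those of $K$, while
\[
\int\rho_L^n\,d\sigma=\int\rho_K^n\,d\sigma
+\varepsilon\,\frac nm\int f\rho_K^k\,d\sigma+O(\varepsilon^2)
<\int\rho_K^n\,d\sigma . \qedhere
\]
\end{proof}

\section{Products of Spherical Vectors}\label{sec:spherical}

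It is immediate from the definition that an $m$-spherical vector
remains so under a linear map, or under multiplication by an
independent random scalar. The same is then true of weakly
$m$-spherical vectors. The point of the next proposition is that
independent spherical vectors can all be generated from a
\emph{single} point of the sphere. For sums of real random variables
this device is familiar from Kingman's spherically symmetric random
walks \cite{Kingman}.

\begin{prop}\label{prop:product}
\hfill
\begin{enumerate}
\item An $m$-spherical vector is $l$-spherical for $1\le l\le m$.
\item If $X_1,\ldots,X_r$ are independent and $m$-spherical, then so
is the vector $(X_1,\ldots,X_r)$.
\item If $X_1,\ldots,X_r$ are independent and weakly $m$-spherical,
then so is $(X_1,\ldots,X_r)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\theta'$ be uniform on $S^{l-1}\subset\R^m$, and let $U$ be
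Haar distributed on $O(m)$, with $T,U,\theta'$ independent. Then
$U\theta'$ is uniform on $S^{m-1}$, so the restriction of $TU$ to
$\R^l$ is the required map.

(2) Let $T_i$ be a random map associated with $X_i$, let
$U_1,\ldots,U_r$ be Haar distributed on $O(m)$, and let $\theta$ be
uniform on $S^{m-1}$. Take all of these to be independent. Given
$\theta$ and the $T_i$, the vectors $U_1\theta,\ldots,U_r\theta$ are
independent and uniform on $S^{m-1}$. Hence the vectors $T_iU_i\theta$
are independent, with the laws of the $X_i$. The linear map
\[
Tu=(T_1U_1u,\ldots,T_rU_ru)
\]
is independent of $\theta$, and $T\theta$ has the law of
$(X_1,\ldots,X_r)$.

(3) By (2), the vector $(\scalar{X_i,\xi_i})_{i\le r}$ in $\R^r$ is
$m$-spherical. So is the sum of its coordinates.
\end{proof}

The basic examples come from the theorem of Archimedes.

\begin{lem}\label{lem:radial}
\hfill
\begin{enumerate}
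\item $D_d$ is $(d+2)$-spherical.
\item Let $K\subset\R^d$ be an $m$-spherical (respectively, weakly
$m$-spherical) star-body. Then every random vector with density
$g(\norm{x}_K)$, where $g$ is non-increasing, has the same property.
\end{enumerate}
\end{lem}

\begin{proof}
For $m>d$, the first $d$ coordinates of a uniform point of $S^{m-1}$
have density proportional to $(1-\abs{x}^2)^{(m-d-2)/2}$ on $D_d$.
This is constant when $m=d+2$, which proves (1).

For (2), write $g(t)=\nu([t,\infty))$ for almost every $t>0$, where
$\nu$ is a non-negative measure on $(0,\infty)$. Then
$g(\norm{x}_K)=\int 1_{sK}(x)\,d\nu(s)$ almost everywhere. The vector
therefore has the law of $SX$, where $X$ is uniform on $K$ and $S$ is
an independent scalar with law $s^d\Vol(K)\,d\nu(s)$.
\end{proof}

\section{From Spherical Vectors to $\BP_k^n$ and $\I_\lambda^n$}
\label{sec:classes}

We treat the two classes separately. For Zhang's class, the measure on
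the Grassmannian is a weighted law of the image of $T$.

\begin{prop}\label{prop:BP}
Let $1\le m\le n-1$. If a star-body $K\subset\R^n$ is represented by
an $m$-spherical vector, then $K\in\BP_{n-m}^n$.
\end{prop}

\begin{proof}
Let $X=T\theta$ represent $K$. For a non-negative $f\in C(S^{n-1})$
put $F(x)=\abs{x}^{-m}f(x/\abs{x})$. Integration in polar coordinates
gives
\begin{equation}\label{eq:polar}
\Ex\,F(X)=c\int_{S^{n-1}}f\,\rho_K^{n-m}\,d\sigma,
\qquad c=|S^{n-1}|\,c_{n-m}\in(0,\infty).
\end{equation}
Taking $f=1$, we see that
$\int_{S^{m-1}}\abs{T\theta}^{-m}d\sigma(\theta)$ is almost surely
finite. If $Tv=0$ for some unit vector $v$, then
$\abs{T\theta}\le\norm{T}\abs{\theta-v}$ and this integral is
infinite. Hence $T$ is almost surely injective.

Fix an injective $T$. We claim that
\begin{equation}\label{eq:change}
\int_{S^{m-1}}F(T\theta)\,d\sigma(\theta)
=\det(T^*T)^{-1/2}\,R_mf(\Img T).
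\end{equation}
Indeed, consider the integral of $F(Tu)$ over
$\{u\in\R^m:1\le\abs{Tu}\le e\}$. Since $F$ is homogeneous of degree
$-m$, polar coordinates in $\R^m$ show that it equals $|S^{m-1}|$
times the left side of (\ref{eq:change}). Substituting $x=Tu$ and
using polar coordinates in $\Img T$, we find that it equals
$|S^{m-1}|$ times the right side.

For Borel sets $A\subset G(n,m)$, define
\[
\mu(A)=c^{-1}\,\Ex\big[\det(T^*T)^{-1/2}\,1_A(\Img T)\big].
\]
By (\ref{eq:polar}) and (\ref{eq:change}), this measure satisfies
(\ref{eq:BP}) for $f\ge0$. The choice $f=1$ shows that it is finite,
and (\ref{eq:BP}) follows for all $f$ by linearity.
\end{proof}

For Koldobsky's class the weak property suffices, and the exponent
need not be an integer.

\begin{prop}\label{prop:I}
If a star-body $K\subset\R^n$ is represented by a weakly $m$-spherical
vector, then $K\in\I_\lambda^n$ for all $0<\lambda<n$ with
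$\lambda\ge n-m$.
\end{prop}

\begin{proof}
Put $a=n-\lambda$, so that $0<a\le m$. For $\varepsilon>0$ and
$t\ge0$,
\[
\int_0^\infty s^{a-1}e^{-\varepsilon s^2}\Omega_m(st)\,ds
=\frac1{|S^{m-1}|}\int_{\R^m}\abs{u}^{a-m}e^{-\varepsilon\abs{u}^2}
e^{-itu_1}\,du .
\]
The integrable function $\abs{u}^{a-m}e^{-\varepsilon\abs{u}^2}$ is a
Gaussian if $a=m$. If $a<m$ it is a positive mixture of Gaussians,
since
$\Gamma(b)\abs{u}^{-2b}=\int_0^\infty v^{b-1}e^{-v\abs{u}^2}dv$ for
$b>0$. In both cases the displayed quantity is non-negative.

Let $X$ be the representing vector. For each $\xi$, the function
$s\mapsto\Ex\,e^{-is\scalar{X,\xi}}$ is a mixture of the functions
$\Omega_m(st)$. Therefore
\[
\int_0^\infty s^{a-1}e^{-\varepsilon s^2}\,
\Ex\,e^{-is\scalar{X,\xi}}\,ds\ge0 .
\]
Integrate this in $\xi$ against a non-negative Schwartz function
$\phi$. By Fubini's theorem,
\[
\int_0^\infty s^{a-1}e^{-\varepsilon s^2}\,\Ex\,\hat\phi(sX)\,ds\ge0 .
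\]
Since (\ref{eq:mellin}) converges absolutely, we may let
$\varepsilon\to0$. This gives
$\int\norm{x}_K^{-\lambda}\hat\phi(x)\,dx\ge0$.
\end{proof}

\begin{proof}[Proof of the Product Theorem]
Choose independent random vectors $X_1,\ldots,X_r$ as follows. If
$q<\infty$, let $X_i$ have density proportional to
$\exp(-\norm{x_i}_{K_i}^q)$. If $q=\infty$, let $X_i$ be uniform on
$K_i$. The density of $X=(X_1,\ldots,X_r)$ is proportional to
$\exp(-\norm{x}_K^q)$ in the first case and to $1_K$ in the second, so
$X$ represents $K$.

Suppose that the $K_i$ are $m$-spherical. Then so are the $X_i$, by
Lemma \ref{lem:radial}(2). By Proposition \ref{prop:product}, $X$ is
$(n-k)$-spherical whenever $1\le n-k\le m$, and Proposition
\ref{prop:BP} gives (1). If the $K_i$ are weakly $m$-spherical, the
same reasoning shows that $X$ is weakly $m$-spherical, and Proposition
\ref{prop:I} gives (2).
\end{proof}

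\begin{rem}
The resulting measures are explicit. Consider a product of $r$ copies
of $D_d$, with $m=d+2<rd$. Let $P_1,\ldots,P_r$ consist of the first
$d$ rows of $r$ independent Haar distributed matrices in $O(d+2)$. Up
to a constant, $\mu$ is the law of the subspace
$\{(P_1u,\ldots,P_ru):u\in\R^{d+2}\}$, weighted by
$\det(\sum_iP_i^*P_i)^{-1/2}$.
\end{rem}

\begin{rem}\label{rem:small-q}
The argument also recovers the known case $0<q\le2$. A standard
Gaussian vector is $m$-spherical for every $m$, as one sees by taking
for $T$ a standard Gaussian matrix. For $q\le2$ the function
$\exp(-\abs{x}^q)$ is a mixture of Gaussians. Hence the vector $X$
above is $m$-spherical for every $m$ when the $K_i$ are Euclidean
balls, and $K$ belongs to all of the classes $\BP_k^n$ and
$\I_\lambda^n$.
\end{rem}

For the classes $\I_\lambda^n$, convexity can replace the product
structure. The following proof adapts the symmetry argument of
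\cite{KKZ}, \cite{Rubin-Quaternion} and \cite{DZ} to blocks of unequal
size.

\begin{prop}\label{prop:convex}
Let $K\subset\R^{n_1}\times\cdots\times\R^{n_r}=\R^n$ be a convex body
invariant under $O(n_1)\times\cdots\times O(n_r)$, and let
$d=\min_i n_i$. Then $K$ is weakly $(d+2)$-spherical. In particular,
$K\in\I_\lambda^n$ for all $0<\lambda<n$ with $\lambda\ge n-d-2$.
\end{prop}

\begin{proof}
Let $X=(X_1,\ldots,X_r)$ be uniform on $K$, and let
$\xi=(\xi_1,\ldots,\xi_r)\ne0$. Choose linear isometries
$V_i:\R^d\to\R^{n_i}$ with $\xi_i=\abs{\xi_i}V_ie_1$, and put
\[
Y=\sum_{i=1}^r\abs{\xi_i}\,V_i^*X_i\in\R^d .
\]
The first coordinate of $Y$ is $\scalar{X,\xi}$. For $U\in O(d)$, the
maps $U_i=V_iUV_i^*+(I-V_iV_i^*)$ are orthogonal and satisfy
$V_i^*U_i=UV_i^*$. So the law of $Y$ is rotation invariant. As the
image of $X$ under a surjective linear map, $Y$ has a log-concave
density, by Pr\'ekopa's theorem \cite{Prekopa}. This density is thus a
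non-increasing function of $\abs{y}$. By Lemma \ref{lem:radial}, $Y$
is $(d+2)$-spherical, and so is its first coordinate. The last
assertion follows from Proposition \ref{prop:I}.
\end{proof}

\section{The Critical Exponent}\label{sec:critical}

We first prove the Rigidity Theorem. Points of $\R^n$ are written
$(x,y)$, with $x\in\R^N$ and $y\in\R^d$.

\begin{proof}[Proof of parts (1) and (2) of the Rigidity Theorem]
Let $M=K\oplus_qL$, and assume that $M\in\I_\lambda^n$ for some
$0<\lambda\le N-2$. Define
\[
\Phi(y)=\int_{\R^N}\norm{(x,y)}_M^{-\lambda}\,e^{-\abs{x}^2/2}\,dx .
\]
The integrand is dominated by
$\norm{x}_K^{-\lambda}e^{-\abs{x}^2/2}$, so $\Phi$ is even, bounded
and continuous. Testing $\norm{\cdot}_M^{-\lambda}$ on the product of
a Gaussian on $\R^N$ and a non-negative Schwartz function on $\R^d$
shows that $\Phi$ is positive-definite. By Bochner's theorem, there is
a finite non-negative measure $\nu$ on $\R^d$ with
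\begin{equation}\label{eq:bochner}
\Phi(0)-\Phi(y)=\int_{\R^d}(1-\cos\scalar{y,\eta})\,d\nu(\eta).
\end{equation}

We compute the left side by scaling. Put
\[
h(x)=\norm{x}_K^{-\lambda}-(\norm{x}_K^q+1)^{-\lambda/q},
\]
which for $q=\infty$ is understood as
$\max(\norm{x}_K^{-\lambda}-1,0)$. The function $h$ is non-negative,
and positive near the origin. From
$1-(1+v)^{-\lambda/q}\le\min(1,\lambda v/q)$, or directly if
$q=\infty$, we get
\begin{equation}\label{eq:h}
h(x)\le C\norm{x}_K^{-\lambda-\beta}
\qquad\text{for every finite }\beta\in[0,q].
\end{equation}
For $t=\norm{y}_L>0$ we have
\begin{equation}\label{eq:scaling}
\begin{split}
\Phi(0)-\Phi(y)&=t^{-\lambda}\int_{\R^N}h(x/t)\,e^{-\abs{x}^2/2}\,dx\\
&=t^{N-\lambda}\int_{\R^N}h(x)\,e^{-t^2\abs{x}^2/2}\,dx>0 .
\end{split}
\end{equation}

Suppose that $\lambda<N-2$, and choose $2<\beta<\min(q,N-\lambda)$. By
(\ref{eq:h}) and the first equality in (\ref{eq:scaling}),
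$\Phi(0)-\Phi(y)=O(\abs{y}^\beta)$. Replace $y$ by $sy$ in
(\ref{eq:bochner}), divide by $s^2$ and let $s\to0$. Fatou's lemma
gives $\int\scalar{y,\eta}^2d\nu(\eta)=0$ for every $y$. Then $\Phi$
is constant, which contradicts (\ref{eq:scaling}). This proves (1).

Now let $\lambda=N-2$. The function $h$ is integrable: use
(\ref{eq:h}) with $\beta=0$ near the origin and with $\beta>2$ at
infinity. The second equality in (\ref{eq:scaling}) gives
\[
\lim_{s\to0}\frac{\Phi(0)-\Phi(sy)}{s^2}
=\norm{y}_L^2\int_{\R^N}h(x)\,dx .
\]
By (\ref{eq:bochner}) and Fatou's lemma, $\nu$ has finite second
moments. By dominated convergence the limit also equals
$\frac12\int\scalar{y,\eta}^2d\nu(\eta)$. Thus $\norm{y}_L^2$ is a
quadratic form, and (2) follows.
\end{proof}

\begin{proof}[Proof of part (3) of the Rigidity Theorem]
Put $m=d+2$, so that $n-m=N-2$. An ellipsoid in $\R^d$ is
$m$-spherical by Lemma \ref{lem:radial}(1), so the ``if'' part follows
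from the Product Theorem.

Conversely, assume that $K\times L\in\I_{N-2}^n$. By part (2), $L$ is
an ellipsoid, and after a linear map we may take $L=D_d$. Let $X$ and
$Y$ be independent and uniform on $K$ and $D_d$. Let $\phi_1\ge0$ be a
Schwartz function on $\R^N$, and let $\psi\ge0$ be a radial Schwartz
function on $\R^m$. Define a non-negative Schwartz function on $\R^d$
by
\[
\phi_2(\eta)=\abs{\eta}^2\,\psi(\eta,0,0).
\]
Since $Y$ has the law of the first $d$ coordinates of a uniform point
of $S^{m-1}$,
\begin{align*}
\Ex\,\hat\phi_2(sY)
&=\int_{\R^d}\phi_2(\eta)\,\Omega_m(s\abs{\eta})\,d\eta\\
&=|S^{d-1}|\int_0^\infty t^{m-1}\psi(te_1)\,\Omega_m(st)\,dt
=\frac{|S^{d-1}|}{|S^{m-1}|}\,\hat\psi(se_1).
\end{align*}
Apply (\ref{eq:mellin}) to the vector $(X,Y)$, the exponent
$\lambda=N-2$ and the function $\hat\phi_1(x)\hat\phi_2(y)$. The right
side is non-negative by assumption, so
\[
\int_0^\infty s^{m-1}\,\hat\psi(se_1)\,\Ex\,\hat\phi_1(sX)\,ds\ge0 .
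\]
Fix $\xi\in\R^N$, and let $\phi_1$ run through probability densities
converging weakly to the point mass at $\xi$. Then
$\Ex\,\hat\phi_1(sX)$ converges pointwise and boundedly to
$\chi(s)=\Ex\,e^{-is\scalar{X,\xi}}$. Hence
\[
\int_{\R^m}\chi(\abs{u})\,\hat\psi(u)\,du\ge0 .
\]
Averaging over $O(m)$ shows that this holds for every non-negative
Schwartz function $\psi$, radial or not. By Bochner's theorem,
$\chi(\abs{u})$ is the characteristic function of a rotation invariant
probability measure on $\R^m$. Such a measure is the law of $R\theta$,
with $R\ge0$ independent of $\theta$. Since $\chi$ is even,
$\scalar{X,\xi}$ has the law of $R\theta_1$. As $\xi$ was arbitrary,
$K$ is weakly $m$-spherical.
\end{proof}

\begin{proof}[Proof of the Sum Theorem]
By Lemma \ref{lem:radial}(1), each ball $D_{n_i}$ is
$(n_i+2)$-spherical. By Proposition \ref{prop:product}(1), all of them
are $(d+2)$-spherical. The Product Theorem now gives
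$B\in\I_\lambda^n$ for $\lambda\ge n-d-2$, and $B\in\BP_{n-m}^n$ for
$m\le d+2$.

For the converse, order the summands so that $n_r=d$. Then
$B=K\oplus_qD_d$, where $K\subset\R^{n-d}$ is the $\ell_q$-sum of the
other balls. If $0<\lambda<n-d-2$, then $n-d\ge3$, and part (1) of the
Rigidity Theorem shows that $B\notin\I_\lambda^n$. This completes the
proof of (1).

If $d+2<m\le n-1$, it follows that $B\notin\I_{n-m}^n$, and so
$B\notin\BP_{n-m}^n$ by (\ref{eq:inclusion}). Thus (2a) and (2b) are
equivalent. The equivalence of (2b) and (2c) is Lemma
\ref{lem:comparison}.
\end{proof}

Taking $r=2$, $n_1=n-l$ and $n_2=l$, we have $n-d-2=\max(l,n-l)-2$. So
the $(q,l)$-ball is a $\lambda$-intersection body throughout the range
in Rubin's Problem, and also at its left endpoint whenever that
endpoint is positive.

\end{document}
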